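\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\title{Lamplighter random walks on graphs of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove limsup and liminf bounds of iterated logarithm type for the switch-walk-switch walk over an arbitrary infinite graph of bounded geometry, with an arbitrary finitely generated lamp group. The bounds involve the underlying graph only through its return probabilities. They match whenever these probabilities are comparable at different vertices, whatever their rate of decay. In particular, the theorems of Kumagai and Nakamura for fractal graphs hold without any assumption on volume growth or on the off-diagonal heat kernel.
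\end{abstract}

\noindent\textbf{MSC2020:} 60J10; 60F15; 60J55; 05C81

\section{Introduction}

Place a lamp at every vertex of an infinite connected graph $G$, and let a random walker resample the lamps at both ends of each edge that it crosses. The lamps and the position together form a Markov chain $\{Y_n\}$ on the wreath product $\mathbb Z_2\wr G$, known as the switch-walk-switch or lamplighter walk. Write $\tilde p_n$ for its transition probability and $d_n$ for the graph distance between $Y_0$ and $Y_n$.

Pittet and Saloff-Coste \cite{PS} found the decay of $\tilde p_n$ for $G=\mathbb Z^d$. For $G=\mathbb Z$, Revelle \cite{Rev} proved laws of the iterated logarithm (LILs) for $d_n$, allowing also a class of infinite lamp groups; see \cite{AB} for diagonal products. Kumagai and Nakamura \cite[Theorems 2.3 and 2.4]{KN} treated fractal graphs. They assumed uniform volume growth of exponent $d_f$ and two-sided sub-Gaussian heat kernel estimates with walk dimension $d_w$. With $d_s=2d_f/d_w$, they proved
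\begin{equation}\label{eq:KN1}
-\log\tilde p_{2n}(\bm x,\bm x)\asymp n^{d_s/(d_s+2)}
\end{equation}
and, if $d_s<2$, the almost sure bounds
\begin{equation}\label{eq:KN2}
\begin{split}
c&\le\limsup_{n\to\infty}\frac{d_n}{n^{d_s/2}(\log\log n)^{1-d_s/2}}\le C,\\
c&\le\liminf_{n\to\infty}\frac{d_n}{n^{d_s/2}(\log\log n)^{-d_s/2}}\le C.
\end{split}
\end{equation}
They also showed that $d_n$ has order $n$ if $d_s>2$. Okamura \cite{Ok1} obtained the order $n/\log n$ in the remaining case $d_s=2$.

\medskip
\noindent\textbf{(Question)} What information about $G$ do these laws require, and what form do they take on a general graph?
\medskip

We show that return probabilities suffice. Let $p_j$ be the transition probability on $G$, and put
\[
g_x(t)=\sum_{j\ge0}e^{-j/t}p_j(x,x),\qquad t_n=\frac n{\log\log n}.
\]
Suppose that $G$ has bounded geometry and that $p_{2n}(x,x)\asymp p_{2n}(o,o)$ uniformly in $x$ and $n$, for some vertex $o$. Then the limsup and the liminf of $d_n$ are normalized, respectively, by
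\begin{equation}\label{eq:norm}
\frac{n}{g_o(t_n)}\qquad\text{and}\qquad\frac{n}{g_o(t_n)+ng_o'(t_n)}.
\end{equation}
This follows from the first of our two main results, both of which hold on \emph{every} graph of bounded geometry:
\begin{itemize}
\item[(1)] upper and lower bounds in both LILs, given by the largest and smallest values of \eqref{eq:norm} as $o$ varies, with an extension to all finitely generated lamp groups (Theorem \ref{thm:LIL});
\item[(2)] two-sided estimates of $\tilde p_n$, on and off the diagonal (Theorem \ref{thm:HK}).
\end{itemize}

Normalizations of the type \eqref{eq:norm} appear in Okamura's work \cite[Theorem 1.2]{Ok2} on the Wiener sausage of diffusions with regular volume growth and off-diagonal heat kernel bounds. He proved that the two limits are finite. He obtained positivity under further hypotheses, and conjectured it for the liminf.

The main difficulty is the lower bound for the limsup. In \cite{BK,KKW,KN} it comes from an LIL for the maximal local time, which rests on continuity of local times and so on strong recurrence. We instead bound from below the probability that the range is unusually large. We select a sparse set of vertices by minimizing a Green energy. A spanning tree argument shows that the walk visits $k$ of these vertices quickly with probability at least $e^{-Ck}$. Minimality of the energy then forces a positive fraction of these visits to be followed by many new sites.

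Section \ref{sec:main} states the results. Section \ref{sec:pre} collects estimates for the walk on $G$, and Section \ref{sec:HK} treats the heat kernel. The LILs are proved in Section \ref{sec:LIL}, using a lemma on self-avoiding paths that is proved in the Appendix.

\begin{notation}
The positive constants $c,C,C_0,\dots$ depend only on the bound $M$ and the lamp measure $\nu$ introduced below, and on the constants in any additional hypothesis. We write $a\asymp b$ if $ca\le b\le Ca$. For a quantity indexed by a vertex, an overline denotes its supremum over all vertices and an underline its infimum. For example, $\overline g(t)=\sup_xg_x(t)$.
\end{notation}

\section{Framework and main results}\label{sec:main}

\subsection{Framework}

Let $G=(V,E)$ be an infinite connected graph without loops, with symmetric edge weights $\mu_{xy}$. Put $m(x)=\sum_y\mu_{xy}$. The walk $\{X_n\}$ has transition probability $P=(p(x,y))$, where $p(x,y)=\mu_{xy}/m(x)$. The following is assumed throughout.

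\begin{assumption}[Bounded geometry]\label{ass}
There is $M<\infty$ such that $\mu_{xy}\ge1$ for every edge $\{x,y\}$ and $m(x)\le M$ for every vertex $x$.
\end{assumption}

This holds for simple random walk on any graph of bounded degree. After rescaling the weights, it also follows from the hypotheses of each main theorem of \cite{KN}.

Let $H$ be a nontrivial group, and let $\nu$ be a symmetric probability measure on $H$ whose support is finite, generates $H$ and contains the identity. Let $|\cdot|$ be the associated word length and $\{Z_j\}$ the $\nu$-walk started at the identity. Define
\[
f(r)=\max_{j\le r}E|Z_j|\quad(r=1,2,\dots),\qquad \Phi(r)=f(r)/r\quad(r\ge1),
\]
where $f$ is interpolated linearly. Thus $\Phi(r)\asymp1/r$ if $H$ is finite, and $\Phi(r)\asymp r^{-1/2}$ if $H=\mathbb Z$. For $H=\mathbb Z_2$ we take $\nu$ uniform.

The vertices of $H\wr G$ are the pairs $\bm x=(\eta,x)$, where $x\in V$ and $\eta:V\to H$ is finitely supported. An edge either moves $x$ to a neighbour or multiplies $\eta(x)$ on the right by a generator. When $X$ makes a step, the walk $Y_n=(\eta_n,X_n)$ multiplies the lamps at its old and new positions on the right by independent samples from $\nu$. We put $d_n=d_{H\wr G}(Y_0,Y_n)$ and, for $n\ge16$,
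\[
\alpha_x(n)=g_x(t_n),\qquad\beta_x(n)=g_x(t_n)+ng_x'(t_n).
\]

\subsection{Main results}

\begin{theorem}\label{thm:LIL}
The following hold almost surely, for every starting point.
\begin{itemize}
\item[(I)] $\displaystyle\limsup_{n\to\infty}\frac{d_n}{n\Phi(\overline\alpha(n))}\ge c$\quad and\quad $\displaystyle\limsup_{n\to\infty}\frac{d_n}{n\Phi(\underline\alpha(n))}\le C$.
\item[(II)] $\displaystyle\liminf_{n\to\infty}\frac{d_n}{n\Phi(\overline\beta(n))}\ge c$\quad and\quad $\displaystyle\liminf_{n\to\infty}\frac{d_n}{n\Phi(\underline\beta(n))}\le C$.
\item[(III)] Suppose that all bounded harmonic functions on $G$ are constant, as is the case when $G$ is recurrent. If $a_n\to\infty$ and $a_{n+1}/a_n\to1$, then $\limsup d_n/a_n$ and $\liminf d_n/a_n$ are non-random elements of $[0,\infty]$, independent of the starting point. This applies to the four normalizations above, and to $n\Phi(\alpha_o(n))$ and $n\Phi(\beta_o(n))$ for any $o\in V$.
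\end{itemize}
\end{theorem}

To compare with \cite{KN}, consider the following conditions, each required for all $x\in V$ and $n\ge1$:
\[
\text{(UE)}\quad p_{2n}(x,x)\le Cn^{-d_s/2},\qquad\qquad\text{(LE)}\quad p_{2n}(x,x)\ge cn^{-d_s/2}.
\]

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(1)] Suppose that $p_{2n}(x,x)\asymp p_{2n}(o,o)$ uniformly in $x$ and $n$. Then almost surely
\[
c\le\limsup_{n\to\infty}\frac{d_n}{n\Phi(\alpha_o(n))}\le C,\qquad
c\le\liminf_{n\to\infty}\frac{d_n}{n\Phi(\beta_o(n))}\le C.
\]
For the limsup it is enough that $\overline g\asymp\underline g$.
\item[(2)] Let $H=\mathbb Z_2$ and $0<d_s<2$. Then (UE) alone implies both lower bounds in \eqref{eq:KN2}, and (LE) alone implies both upper bounds. Under (UE) and (LE), the limsup and liminf in \eqref{eq:KN2} are non-random constants in $(0,\infty)$.
\end{enumerate}
\end{corollary}

For finite $A\subset V$, let $P_A$ be the restriction of $P$ to $\ell^2(A,m)$ and put $\lambda(A)=1-\|P_A\|$. Define
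\[
I_x(n)=\min\{\sharp A+n\lambda(A):\ A\ni x\text{ finite and connected}\}.
\]

\begin{theorem}\label{thm:HK}
Let $H=\mathbb Z_2$, $\bm x=(\eta,x)$ and $d=d_{H\wr G}(\bm x,\bm y)$. For $n\ge d\vee1$,
\[
e^{-C(d+I_x(n))}\le\tilde p_n(\bm x,\bm y)+\tilde p_{n+1}(\bm x,\bm y)\le Ce^{-c(d+I_x(n))}.
\]
Moreover $-\log\tilde p_{2n}(\bm x,\bm x)\asymp I_x(n)$. Under (UE) and (LE) we have $I_x(n)\asymp n^{d_s/(d_s+2)}$, so that \eqref{eq:KN1} holds.
\end{theorem}

\begin{remark}
Let $H=\mathbb Z_2$.
\begin{enumerate}
\item[(1)] Condition (UE) always holds with $d_s=1$. So on every graph of bounded geometry, almost surely,
\[
\limsup_{n\to\infty}\frac{d_n}{\sqrt{n\log\log n}}\ge c,\qquad
\liminf_{n\to\infty}\frac{d_n}{\sqrt{n/\log\log n}}\ge c.
\]
In both laws, Revelle's rates for $\mathbb Z$ are therefore the slowest possible.
\item[(2)] If (UE) holds with $d_s>2$, then $\alpha_x\asymp\beta_x\asymp1$. If (UE) and (LE) hold with $d_s=2$, then $\alpha_x(n)\asymp\beta_x(n)\asymp\log n$. This recovers the orders $n$ and $n/\log n$ of \cite{KN,Ok1}.
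\item[(3)] Other behaviour occurs near $d_s=2$. Let $\epsilon(n)=(\log\log n)^{-\theta}$ with $0<\theta<1$, and suppose that $p_{2n}(x,x)\asymp n^{-1+\epsilon(n)}$ for large $n$; see \cite{Mur} for the construction of graphs with prescribed heat kernel behaviour. Then $g_x(t)\asymp t^{\epsilon(t)}/\epsilon(t)$ and $g_x'(t)\asymp t^{-1+\epsilon(t)}$. The two normalizations are $n^{1-\epsilon(n)}(\log\log n)^{-\theta}$ and $n^{1-\epsilon(n)}(\log\log n)^{-1}$.
\item[(4)] On a general graph the bounds in Theorem \ref{thm:LIL} need not match, and Corollary \ref{cor}(1) fails without some uniformity. On the two-dimensional comb, $p_{2n}(o,o)\asymp n^{-3/4}$ (see \cite{Woess}), whereas the expected range has order only $\sqrt n\log n$ \cite{PT}.
\end{enumerate}
\end{remark}

\section{Consequences of bounded geometry}\label{sec:pre}

We use the notation
\begin{gather*}
\mathcal R_n=\{X_0,\dots,X_n\},\qquad R_n=\sharp\mathcal R_n,\\
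L_n(y)=\sharp\{0\le j<n:X_j=y\},\qquad J_n(\rho)=\sum_y\bigl(L_n(y)\wedge\rho\bigr).
\end{gather*}
The quantity $J_n(\rho)$ is nondecreasing in $n$ and $\rho$. It satisfies $J_n(\rho)\le\rho R_n$, and $J_n(a\rho)\le aJ_n(\rho)$ for $a\ge1$.

Let $p^A_j$ be the transition probability of the walk killed on leaving $A\subset V$. By the spectral theorem, $j\mapsto p^A_{2j}(x,x)$ is nonincreasing and log-convex, and $p_{2j+1}(x,x)\le p_{2j}(x,x)$. We also use the standard bound $p_j(x,y)\le Cj^{-1/2}$, valid under Assumption \ref{ass} (see \cite[Section 14]{Woess}). Put $\pi_x(s)=p_{2\lceil s\rceil}(x,x)$ for $s>0$.

\begin{lemma}\label{lem:g}
For $x\in V$ and $1\le s\le t$,
\begin{gather}
g_x(t)\asymp t\int_0^\infty e^{-2v}\pi_x(tv)\,dv,\qquad g_x'(t)\asymp\int_0^\infty ve^{-2v}\pi_x(tv)\,dv,\label{eq:int}\\
g_x(s)\le g_x(t)\le C\frac tsg_x(s),\qquad\frac{s^2}{t^2}g_x'(s)\le g_x'(t)\le Cg_x'(s),\label{eq:dbl}\\
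\pi_x(t/3)\le Cg_x'(t),\qquad tg_x'(t)\le Cg_x(t),\qquad1\le g_x(t)\le C\sqrt t,\label{eq:size}\\
cg_x(t)\le\sum_{j<t}p_j(x,x)\le e\,g_x(t),\qquad\sup_{j\ge t}\sup_{y,y'}p_j(y,y')\le C\sup_yg_y'(t).\label{eq:sum}
\end{gather}
\end{lemma}

\begin{proof}
We have $p_1(x,x)=0$, $p_2(x,x)\ge1/M$ and $p_{2j+1}(x,x)\le p_{2j}(x,x)$. So the series for $g_x$ and $g_x'$ are comparable to their subseries over positive even times. This gives \eqref{eq:int}. Next, \eqref{eq:dbl} follows because $\pi_x$ is nonincreasing, while $g_x(t)$ and $t^2g_x'(t)$ are increasing.

For the first bound in \eqref{eq:size}, restrict the second integral to $v\le1/3$. For the second, $ae^{-a}\le e^{-a/2}$ gives $tg_x'(t)\le g_x(2t)$. The third follows from $p_j(x,x)\le Cj^{-1/2}$.

By monotonicity, $g_x(t)\le C\int_0^{t/2}\pi_x(r)\,dr\le C\sum_{j<t}p_j(x,x)$. The upper bound on this sum is clear. Finally, for $j\ge t\vee2$, the Cauchy--Schwarz inequality gives $p_j(y,y')\le M\overline\pi(\lfloor j/2\rfloor)\le M\overline\pi(t/3)$. In the remaining case $j=t=1$, use $g_y'(1)\ge c$.
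\end{proof}

\begin{lemma}\label{lem:mean}
For $D\subset V$ and $1\le t\le n$, we have $E_x\sharp(\mathcal R_n\cap D)\le Cn/\inf_{y\in D}g_y(t)$.
\end{lemma}

\begin{proof}
The strong Markov property and \eqref{eq:sum} give $E_xL_{2n}(y)\ge cP_x(y\in\mathcal R_n)g_y(t)$. Sum over $y\in D$.
\end{proof}

The next lemma says that $J_n(\rho)$ grows linearly as long as the walk tends to avoid the heavily visited sites. Given $\rho$, put $A_n=\{y:L_n(y)\ge\rho/2\}$. Then
\begin{equation}\label{eq:heavy}
\sharp A_n\le2J_n(\rho)/\rho.
\end{equation}

\begin{lemma}\label{lem:block}
Let $r\ge1$ be an integer, $\rho\ge\overline g(r)$ and $0<\delta<1$. Let $\sigma$ be a stopping time. On the event
\begin{equation}\label{eq:fresh}
\sigma<\infty,\qquad\sum_{j<r}p_j(X_\sigma,A_\sigma)\le\delta r,
\end{equation}
the conditional probability, given the past at time $\sigma$, that $J_{\sigma+r}(\rho)-J_\sigma(\rho)\ge\delta r/48$ is at least $1-3\delta$.
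\end{lemma}

\begin{proof}
Put $l=L_{\sigma+r}-L_\sigma$ and $a=\rho/2$. By \eqref{eq:sum}, the conditional mean of $\sum_yl(y)^2$ is at most $2er\rho$. By Markov's inequality, with conditional probability at least $1-3\delta$ we have both $\sum_{y\notin A_\sigma}l(y)\ge r/2$ and $\sum_yl(y)^2\le4era/\delta$. In that case the Cauchy--Schwarz inequality gives
\[
J_{\sigma+r}(\rho)-J_\sigma(\rho)\ge\sum_{y\notin A_\sigma}\frac{a\,l(y)}{a+l(y)}\ge\frac{a(r/2)^2}{ar+4era/\delta}\ge\frac{\delta r}{48}.\qedhere
\]
\end{proof}

We next confine the walk to a level set of the Green function. This is in the spirit of the anti-Faber--Krahn inequalities of \cite{CG}, but it uses information at one vertex only.

\begin{lemma}\label{lem:trap}
Let $s\ge8$ and $B\ge1$, and suppose that $\pi_x(s/8)\le B\pi_x(s)$. Then there is a set $A$ with $\sharp A\le C/\pi_x(s)$ such that, for all $n\ge0$,
\[
p^A_{2n}(x,x)\ge\frac{\pi_x(s)}2(2B)^{-4n/s},\qquad
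P_x(\mathcal R_n\subset A)\ge c\,\frac{s\pi_x(s)}{g_x(s)}(2B)^{-4-2n/s}.
\]
\end{lemma}

\begin{proof}
Put $U(y)=\sum_je^{-j/s}p_j(y,x)$, $\theta=s\pi_x(s)/(8e^2)$ and $A=\{U>\theta\}$. Reversibility gives $\sum_yU(y)\le2Ms$, which bounds $\sharp A$. By the strong Markov property at the first time outside $A$,
\[
\sum_je^{-j/s}\bigl(p_j(x,x)-p_j^A(x,x)\bigr)\le\theta.
\]
Write $a_j=p^A_{2j}(x,x)$. There are at least $s/4$ integers in $[s/2,s]$, so one of them, say $j_0$, satisfies $a_{j_0}\ge\pi_x(s)/2$. For $i=\lceil s/8\rceil$ we have $a_i\le B\pi_x(s)$ and $j_0-i\ge s/4$. Log-convexity gives $a_{j+1}/a_j\ge(2B)^{-4/s}$ for $j\ge j_0$. Together with monotonicity, this proves the first inequality.

The second follows from the first and from
\[
\sum_{n\le j<n+2s}p^A_j(x,x)\le P_x(\mathcal R_n\subset A)\sum_{j<2s}p_j(x,x)\le Cg_x(s)P_x(\mathcal R_n\subset A).\qedhere
\]
\end{proof}

The following dichotomy replaces any regularity assumption on $\pi_y$. Put
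\[
b_y(k,t)=g_y(t)+ktg_y'(t).
\]

\begin{lemma}\label{lem:dich}
There are constants $k_0$ and $C_0$ such that, for all $y\in V$, $k\ge k_0$ and $t\ge8$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $b_y(k,k^2t)\le C_0g_y(t)$;
\item[(ii)] $P_y\bigl(R_{\lfloor ks\rfloor}\le C_0ks/b_y(k,s)\bigr)\ge e^{-C_0k}$ for some $s\in[t,k^2t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $y$ and put $T=k^2t$. Call $s>0$ a \emph{record} if it maximizes $v^{3/2}\pi(v)$ over $v\in(0,s]$. For $r\ge1$, the maximum over $(0,r]$ is attained, and any maximizer $s$ is a record. It satisfies $\pi(rv)\le(s/r)^{3/2}\pi(s)(v^{-3/2}\vee1)$ for all $v>0$. Hence \eqref{eq:int} gives
\begin{equation}\label{eq:record}
rg'(r)\le C(s/r)^{1/2}s\pi(s).
\end{equation}

Suppose first that some record $s\in[t,T]$ satisfies $ks\pi(s)\ge g(s)$. Then \eqref{eq:record} with $r=s$ gives $b(k,s)\le Cks\pi(s)$. Lemma \ref{lem:trap} applies with $B=8^{3/2}$. So, with probability at least $ck^{-1}e^{-Ck}$, the walk stays until time $\lfloor ks\rfloor$ in a set of size at most $C/\pi(s)\le Cks/b(k,s)$. This is (ii).

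Suppose now that there is no such record. A record $s<t$ satisfies $s\pi(s)\le Cg(t)$ by \eqref{eq:size}, and a record $s\in[t,T]$ satisfies $s\pi(s)\le g(T)/k$. Thus \eqref{eq:record} gives
\[
rg'(r)\le C(t/r)^{1/2}g(t)+Cg(T)/k,\qquad t\le r\le T.
\]
Integrating against $dr/r$, we get $g(T)\le Cg(t)+Ck^{-1}(\log k)g(T)$. For large $k$ this implies $g(T)\le Cg(t)$. Taking $r=T$ in the last display then gives $kTg'(T)\le Cg(t)$, and (i) follows.
\end{proof}

\section{Heat kernel}\label{sec:HK}

The proof of Theorem \ref{thm:HK} is a Peierls-type count of the possible ranges. For an earlier approach to general underlying chains, through isoperimetry, see \cite{Er}.

A traversal of a spanning tree shows that any two vertices of a connected set of size $r$ are joined by a path of length at most $2r$ whose trace is that set (cf.\ \cite[Section 5.1]{KN}). The same traversal shows that at most $M^{2r}$ connected sets of size $r$ contain a given vertex.

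\begin{proof}[Proof of Theorem \ref{thm:HK}]
Write $\bm y=(\eta',y)$, $D=\{\eta\ne\eta'\}$ and $I=I_x(n)$. Given $X$, the lamps in $\mathcal R_n$ are independent and uniform. Hence
\begin{equation}\label{eq:rep}
\tilde p_n(\bm x,\bm y)=E_x\bigl[2^{-R_n};\ X_n=y,\ D\subset\mathcal R_n\bigr].
\end{equation}

\emph{Upper bound.} On the event in \eqref{eq:rep} we have $d\le3R_n$, so $\tilde p_n(\bm x,\bm y)\le2^{-d/3}$. If $A\ni x$ is connected and $\sharp A\le\epsilon I$, then $p_n^A(x,y)\le\sqrt Me^{-n\lambda(A)}\le\sqrt Me^{-(1-\epsilon)I}$. For small $\epsilon$ it follows that
\[
\tilde p_n(\bm x,\bm y)\le2^{-\epsilon I}+\sum_{r\le\epsilon I}M^{2r+1/2}e^{-(1-\epsilon)I}\le Ce^{-cI}.
\]
Take the geometric mean of the two bounds, and note that $I_x(n+1)\ge I$.

\emph{Lower bound.} Take a minimizer $A$, and add a neighbour of $x$ if $A=\{x\}$. Then $\sharp A+n\lambda(A)\le2I$ and $\|P_A\|\ge1/M$, so $\|P_A\|\ge e^{-C\lambda(A)}$. The trace of $P_A^{2n}$ is at least $\|P_A\|^{2n}$, so some $v\in A$ has $p_{2n}^A(v,v)\ge\|P_A\|^{2n}/\sharp A$. Joining $x$ to $v$ inside $A$ and using monotonicity, we obtain
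\[
p_{2j}^A(x,x)\ge M^{-2\sharp A}p_{2n}^A(v,v)\ge e^{-CI},\qquad0\le j\le n.
\]
There is a path of length $l\le d$ from $x$ to $y$ that covers $D$. Choose $j$ with $2j+l\in\{n,n+1\}$. Let the walk make a loop of length $2j$ in $A$ and then follow this path. This contributes at least $2^{-\sharp A-l}M^{-l}e^{-CI}$ to \eqref{eq:rep} at time $2j+l$, as required.

On the diagonal we may take $l=0$. Since $\tilde p_{2n}(\bm x,\bm x)\le1/4$ and $I_x(2n)\asymp I_x(n)$, we get $-\log\tilde p_{2n}(\bm x,\bm x)\asymp I_x(n)$.

\emph{Polynomial decay.} Under (UE), taking traces gives $\|P_A\|^{2j}\le Cj^{-d_s/2}\sharp A$ for all $j\ge1$. Hence $\lambda(A)\ge c(\sharp A)^{-2/d_s}$, and $I\ge cn^{d_s/(d_s+2)}$. If (LE) also holds, apply Lemma \ref{lem:trap} with $s=8n^{2/(d_s+2)}$. It gives
\[
\tilde p_{2n}(\bm x,\bm x)\ge2^{-\sharp A}p^A_{2n}(x,x)\ge\exp\bigl(-Cn^{d_s/(d_s+2)}\bigr),
\]
and so $I\le Cn^{d_s/(d_s+2)}$.
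\end{proof}

\section{Laws of the iterated logarithm}\label{sec:LIL}

In subsection \ref{sub:dist} we bound $d_n$ from above in terms of $R_n$ and from below in terms of $J_n$. Three of the four inequalities in Theorem \ref{thm:LIL} then follow from the deviation estimates below. The fourth uses Lemma \ref{lem:dich}.

\begin{theorem}\label{thm:dev}
For every $x\in V$, every integer $n\ge1$ and every $t\in[1,n]$:
\begin{enumerate}
\item[(a)] $P_x\bigl(R_n\ge Cn/\underline g(t)\bigr)\le e^{-2n/t}$;
\item[(b)] $P_x\bigl(J_n(\rho)\le cn\bigr)\le e^{-2n/t}$, where $\rho=\sup_y(g_y(t)+ng_y'(t))$;
\item[(c)] $P_x\bigl(R_n\ge cn/\overline g(t)\bigr)\ge P_x\bigl(J_n(\overline g(t))\ge cn\bigr)\ge e^{-Cn/t}$.
\end{enumerate}
\end{theorem}

\subsection{The distance and the local times}\label{sub:dist}

\begin{proposition}\label{prop:dist}
Almost surely, for all large $n$ and all $\rho\ge1$,
\[
c\,\Phi(\rho)J_n(\rho)\le d_n\le C\,\Phi(\rho)(n+\rho R_n).
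\]
\end{proposition}

\begin{proof}
Subadditivity gives $f(r)\le3(r/s)f(s)$ for $1\le s\le r$. Hence
\begin{equation}\label{eq:f}
\tfrac13\Phi(\rho)(l\wedge\rho)\le f(l)\le\Phi(\rho)(\rho+3l),\qquad l,\rho\ge1.
\end{equation}
We also need the following standard facts, for integers $l\ge1$:
\begin{equation}\label{eq:lamp}
E|Z_l|\asymp f(l),\qquad E\exp\bigl(c|Z_l|/f(l)\bigr)\le2.
\end{equation}
For the first, let $j\le l$, and take $Z_j,Z_j',U$ independent, with $Z_j'$ distributed as $Z_j$ and $U$ as $Z_{l-j}$. Then $(Z_jU)(Z_j'U)^{-1}$ has the law of $Z_{2j}$. So $E|Z_{2j}|\le2E|Z_l|$, whence $f(l)\le2E|Z_l|+1$. Also $E|Z_l|\ge1-\max\nu>0$. For the second, Ottaviani's inequality gives
\[
P\Bigl(\max_{j\le l}|Z_j|\ge6f(l)\Bigr)\le2P\bigl(|Z_l|\ge4f(l)\bigr)\le\tfrac12.
\]
The strong Markov property then yields $P(|Z_l|\ge i(6f(l)+1))\le2^{-i}$.

Now put
\[
\Sigma_n=\sum_{y\in\mathcal R_n}|\eta_0(y)^{-1}\eta_n(y)|,\qquad F_n=\sum_{y\in\mathcal R_n}f(L_{n+1}(y)),\qquad L^*=\max_yL_{n+1}(y).
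\]
A traversal of a spanning tree of $\mathcal R_n$ gives $\Sigma_n\le d_n\le\Sigma_n+2R_n\le\Sigma_n+CF_n$.

Given $X$, the terms of $\Sigma_n$ are independent. For $n\ge1$, the term at $y$ has the law of $|Z_l|$ for some $l$ between $L_{n+1}(y)$ and $2L_{n+1}(y)$. By \eqref{eq:lamp} and Bernstein's inequality,
\[
P\bigl(\Sigma_n\notin[cF_n,CF_n]\bigm|X\bigr)\le2e^{-cF_n/f(L^*)}\le2e^{-cn/L^*},
\]
where the last step uses \eqref{eq:f} with $\rho=L^*$.

Since $E_yL_{n+1}(y)\le C\sqrt n$, the strong Markov property gives $P_y(L_{n+1}(y)>n^{2/3})\le Ce^{-cn^{1/6}}$. Summing over the times of first visits, we get $P(L^*>n^{2/3})\le Cne^{-cn^{1/6}}$. By the Borel--Cantelli lemma, $d_n\asymp F_n$ for all large $n$. Now apply \eqref{eq:f}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dev}(a) and (b)}

\begin{proof}[Proof of (a)]
This is the subadditivity argument of \cite[Theorem 3.1]{BK}. Let $r=\lceil t\rceil$. By Lemma \ref{lem:mean}, there is an integer $a\le Ct/\underline g(t)$ with $\sup_yP_y(R_r\ge a)\le1/2$. The strong Markov property gives $P_y(R_r\ge ia)\le2^{-i}$, so $\sup_yE_ye^{R_r/2a}\le C$. Therefore $E_xe^{R_n/2a}\le C^{\lceil n/r\rceil}$, and (a) follows from Markov's inequality.
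\end{proof}

\begin{proof}[Proof of (b)]
Fix $\delta$ with $2\sqrt{3\delta}\le e^{-4}$. If $t<8/\delta$, then $\rho\ge cn$. In that case $J_n(\rho)\ge n\wedge\rho$ is always at least a constant times $n$, and there is nothing more to prove.

Otherwise put $r=\lfloor t\rfloor$ and $k=\lfloor n/r\rfloor$, so that $\delta r\ge4$ and $n\le2kr$. By \eqref{eq:sum} and \eqref{eq:dbl},
\[
p_j(y,y')\le C\delta^{-2}\rho/n\qquad\text{for }j\ge\delta r/4.
\]
There are at most $\delta r/2$ smaller values of $j$. So, by \eqref{eq:heavy}, we can fix $\epsilon\le\delta/192$ such that $J_{ir}(\rho)\le\epsilon n$ implies \eqref{eq:fresh} with $\sigma=ir$.

Call $i\in\{0,\dots,k-1\}$ \emph{bad} if $J_{ir}(\rho)\le\epsilon n$ and $J_{(i+1)r}(\rho)-J_{ir}(\rho)<\delta r/48$. By Lemma \ref{lem:block}, this has conditional probability at most $3\delta$ given the past at time $ir$. If $J_n(\rho)\le\epsilon n$, then at most $48\epsilon n/(\delta r)\le k/2$ indices are not bad. Therefore
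\[
P_x\bigl(J_n(\rho)\le\epsilon n\bigr)\le2^k(3\delta)^{k/2}\le e^{-4k}\le e^{-2n/t}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:dev}(c)}

Put $z=e^{-1/t}$ and $\rho=\overline g(t)$. Until the last step we assume that $t\ge t_0$, where $t_0$ is a large constant. By \eqref{eq:size} we may then assume that $\rho<t/M$. Define
\[
u(x,y)=\sum_{j\ge0}z^j\frac{p_j(x,y)}{m(y)}.
\]
This kernel is positive and symmetric. It satisfies $1/M\le u(y,y)\le\rho$ and $\sum_yu(x,y)\le2t$. The strong Markov property at the hitting time of $y$ gives
\begin{equation}\label{eq:3G}
u(x,x')\ge u(x,y)u(y,x')/u(y,y).
\end{equation}

We first construct the set of vertices to be visited. That each point of a ground state minimizes the potential of the others is the starting point of Lieb's separation argument for Coulomb systems; see \cite{LRY} for a development of it.

\begin{lemma}\label{lem:S}
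There is a set $S\subset V$ such that $W=\sum_{s\in S}u(\cdot,s)$ satisfies $\rho\le W\le2\rho$ on $V$, and
\begin{equation}\label{eq:sep}
E_s\sum_{j<r}z^j\frac{1_{S\setminus\{s\}}(X_j)}{m(X_j)}\le\frac{\rho r}t\qquad\text{for all }s\in S,\ r\in\mathbb N.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega\subset V$ be finite. Among all tuples $(s_1,\dots,s_q)$ in $\Omega$, of any length and with repetitions allowed, minimize
\[
\sum_{i<j}u(s_i,s_j)-\rho q.
\]
A minimizer exists because $u$ has a positive minimum on $\Omega\times\Omega$. Let $\omega(s)$ be the multiplicity of $s$ in it. Put $W=\sum_s\omega(s)u(\cdot,s)$ and $W_s=W-u(\cdot,s)$. Adding, removing or moving one point cannot lower the energy. So, for $y\in\Omega$ and $\omega(s)\ge1$,
\begin{equation}\label{eq:opt}
W(y)\ge\rho,\qquad W_s(s)\le\rho,\qquad W_s(s)\le W_s(y).
\end{equation}
In particular $W\le2\rho$ on the support of $\omega$. If $T$ is the hitting time of this support, then $W(y)=E_y[z^TW(X_T);T<\infty]$. Hence $W\le2\rho$ everywhere, and $\omega\le2M\rho$.

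Let $\Omega\uparrow V$ along a sequence for which $\omega$ converges pointwise. Then $W$ converges pointwise by dominated convergence. We keep the notation $\omega,W,W_s$ for the limits. They satisfy $W\le2\rho$ and \eqref{eq:opt} for all $y\in V$.

Let $S$ be the support of $\omega$, and let $s\in S$. Since $W_s$ is minimal at $s$,
\[
E_s\sum_{j<r}z^j\frac{(\omega-1_{\{s\}})(X_j)}{m(X_j)}=W_s(s)-z^rE_sW_s(X_r)\le(1-z^r)W_s(s)\le\frac{\rho r}t.
\]
Taking $r=1$ gives $\omega(s)-1\le M\rho/t<1$. Thus $\omega=1_S$, and the display is \eqref{eq:sep}.
\end{proof}

For distinct $s,s'\in S$ put $K(s,s')=u(s,s')/\rho$, and put $K(s,s)=0$. By \eqref{eq:opt}, the row sums of $K$ are at most $1$.

\begin{lemma}\label{lem:cut}
With $\kappa=1/(4eM)$, we have
\begin{equation}\label{eq:cut}
\sum_{s\in F}\sum_{s'\in S\setminus F}K(s,s')\ge\kappa\qquad\text{for every finite nonempty }F\subset S.
\end{equation}
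\end{lemma}

\begin{proof}
Put $W^F=\sum_{s\in F}u(\cdot,s)$. If $W^F(s)\le\rho/2$ for some $s\in F$, then $(W-W^F)(s)\ge\rho/2$, and this $s$ alone contributes at least $1/2$ to the sum.

Otherwise the set $\{W^F>\rho/2\}$ is nonempty, and it is finite because $W^F$ is summable. Choose a vertex $y$ outside this set and adjacent to it. Then $(W-W^F)(y)\ge\rho/2$. Since $W^F\ge zPW^F$, we also have $W^F(y)\ge\rho/(2eM)$. By \eqref{eq:3G}, the sum in \eqref{eq:cut} is at least $\rho^{-2}W^F(y)(W-W^F)(y)\ge\kappa$.
\end{proof}

The individual entries of $K$ may all be very small, so we cannot simply follow one path in $S$. The next lemma, proved in the Appendix, takes all paths into account.

\begin{lemma}\label{lem:saw}
Let $K$ be a symmetric nonnegative matrix on a countable set $S$, with row sums at most $1$, satisfying \eqref{eq:cut} for some $\kappa\in(0,1]$. Then for all $s_0\in S$ and $k\ge1$,
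\[
\sum_{\substack{s_1,\dots,s_k\in S\\s_0,\dots,s_k\text{ distinct}}}\ \prod_{i=1}^kK(s_{i-1},s_i)\ge(\kappa/2)^k.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dev}(c)]
The first inequality follows from $J_n(\rho)\le\rho R_n$. For the second, mark each time $j\ge0$ with probability $1_S(X_j)/(\rho m(X_j))$, independently given $X$. We include the marks in the filtration. Let $\sigma_0<\sigma_1<\cdots$ be the successive times at which a site receives its first mark, and put $s_i=X_{\sigma_i}$. Fix an integer $k\ge1$.

\underline{Step I}: \emph{$k+1$ sites can be marked quickly.} Let $\zeta$ be independent of everything else, with $P(\zeta\ge j)=z^j$. Let $N$ be the number of marked times up to $\zeta$. Let $Q$ be the number of sequences $j_0<\dots<j_k\le\zeta$ of marked times at which the walk occupies distinct sites. By the Markov property and Lemmas \ref{lem:cut} and \ref{lem:saw},
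\[
E_xQ=\sum_{y_0,\dots,y_k\in S\text{ distinct}}\frac{u(x,y_0)}\rho\prod_{i=1}^kK(y_{i-1},y_i)\ge\frac{W(x)}\rho\Bigl(\frac\kappa2\Bigr)^k\ge\Bigl(\frac\kappa2\Bigr)^k.
\]
In the same way, $W\le2\rho$ gives $E_x\binom Ni\le2^i$ for all $i$, and hence $E_x(5/4)^N\le2$. Since $Q\le\binom N{k+1}\le10^{k+1}(11/10)^N$, we obtain $E_xQ^2\le2\cdot100^{k+1}$. The second moment method now gives
\[
E_xz^{\sigma_k}=P_x(Q>0)\ge e^{-C_1k}.
\]
With $C_2=C_1+1$, it follows that
\begin{equation}\label{eq:quick}
P_x(\sigma_k\le C_2kt)\ge e^{-C_1k}-e^{-C_2k}\ge e^{-C_2k}.
\end{equation}

\underline{Step II}: \emph{marking $k+1$ sites while $J$ stays small is much less likely.} Fix $\delta$ with $6\sqrt\delta\le e^{-C_2-1}$, and take $t_0\ge1/\delta$. Put $r=\lceil\delta t\rceil$, so that $r\le2\delta t\le t$. For $0\le i<k$, call the index $i$ \emph{fresh} if \eqref{eq:fresh} holds with $\sigma=\sigma_i$. Call it \emph{productive} if $\sigma_i<\infty$ and
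\[
\sigma_{i+1}\ge\sigma_i+r,\qquad J_{\sigma_i+r}(\rho)-J_{\sigma_i}(\rho)\ge\delta r/48.
\]

Condition on the past at time $\sigma_i$. By \eqref{eq:sep}, the probability that $\sigma_{i+1}<\sigma_i+r$ is at most $z^{-r}r/t\le6\delta$. By Lemma \ref{lem:block}, the probability that $i$ is fresh but not productive is therefore at most $9\delta$. This event is determined by time $\sigma_{i+1}$. So the probability that at least $k/2$ indices are fresh but not productive is at most
\begin{equation}\label{eq:rare}
2^k(9\delta)^{k/2}\le e^{-(C_2+1)k}.
\end{equation}

Suppose now that $\sigma_k<\infty$ and $J_{\sigma_k}(\rho)\le\epsilon kt$. Productive indices use disjoint time intervals before $\sigma_k$, so there are at most $48\epsilon k/\delta^2$ of them. The sites $s_i$ are distinct and $A_{\sigma_i}\subset A_{\sigma_k}$. So $W\le2\rho$ and \eqref{eq:heavy} give
\[
\sum_{i<k}\sum_{j<r}p_j(s_i,A_{\sigma_i})\le e\sum_{y\in A_{\sigma_k}}m(y)W(y)\le4eM\epsilon kt.
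\]
Hence at most $4eM\epsilon k/\delta^2$ indices are not fresh. Fix $\epsilon$ so small that both counts are at most $k/4$. Then at least $k/2$ indices are fresh but not productive. Subtracting \eqref{eq:rare} from \eqref{eq:quick}, we obtain
\begin{equation}\label{eq:final}
P_x\bigl(J_{\lfloor C_2kt\rfloor}(\overline g(t))\ge\epsilon kt\bigr)\ge e^{-(C_2+1)k},\qquad t\ge t_0,\ k\ge1.
\end{equation}

\underline{Step III}: \emph{general $t\in[1,n]$.} If $t\ge C_2t_0$, apply \eqref{eq:final} with $t/C_2$ in place of $t$ and with $k=\lfloor n/t\rfloor$, and use the monotonicity of $J$. If $t<C_2t_0$, the walk follows a given self-avoiding path of length $n$ with probability at least $M^{-n}\ge e^{-Cn/t}$. On that event $J_n(\overline g(t))=n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LIL} and Corollary \ref{cor}}

By \eqref{eq:dbl}, uniformly in $x$ and in large $n$,
\begin{equation}\label{eq:interp}
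\alpha_x(n')\asymp\alpha_x(n),\qquad\beta_x(n')\asymp\beta_x(n)\qquad\text{for }n\le n'\le2n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:LIL}(I)]
Apply Theorem \ref{thm:dev}(a) with $t=t_n$ along $n=2^i$. The bounds $(\log n)^{-2}$ are summable. By \eqref{eq:interp}, almost surely $R_n\le Cn/\underline\alpha(n)$ for all large $n$. Proposition \ref{prop:dist} with $\rho=\underline\alpha(n)$ gives the upper bound.

Let $C_3\ge1$ be the constant in the exponent in Theorem \ref{thm:dev}(c). For large $n=2^i$, apply that estimate with $t=C_3t_n$ to the walk during $[n,2n)$. We have $\overline g(C_3t_n)\le C\overline\alpha(2n)$. So, given the past at time $n$, the event $J_{2n}(\overline\alpha(2n))\ge cn$ has conditional probability at least $1/\log n$. By the conditional Borel--Cantelli lemma it occurs infinitely often. Proposition \ref{prop:dist} gives the lower bound.
\end{proof}

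\begin{proof}[Proof of Theorem \ref{thm:LIL}(II)]
Apply Theorem \ref{thm:dev}(b) with $t=t_n$ along $n=2^i$, and use \eqref{eq:interp}. Almost surely $J_n(\overline\beta(n))\ge cn$ for all large $n$, and Proposition \ref{prop:dist} gives the lower bound. By the same proposition, the upper bound will follow from
\begin{equation}\label{eq:io}
R_n\le Cn/\underline\beta(n)\quad\text{for infinitely many }n,\text{ almost surely}.
\end{equation}

\underline{Step I}: \emph{time windows.} Put $\phi(t)=t/\underline g(t)$. By \eqref{eq:size}, $\phi$ is continuous and $c\sqrt t\le\phi(t)\le t$. Also $\phi(t)/t$ is nonincreasing. Let $\tau_j$ be the least $t\ge1$ with $\phi(t)=e^{j^2}$. Then
\[
e^{j^2}\le\tau_j\le Ce^{2j^2},\qquad\tau_j\ge e^{2j-1}\tau_{j-1}.
\]
Put $n_j=\lfloor e^j\tau_{j-1}\rfloor\le\tau_j$. Lemma \ref{lem:mean} gives $ER_{n_j}\le Ce^j\phi(\tau_{j-1})\le Ce^{-j}\phi(\tau_j)$. So almost surely
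\begin{equation}\label{eq:past}
R_{n_j}\le\phi(\tau_j)\qquad\text{for all large }j.
\end{equation}

\underline{Step II}: \emph{a scale in each window.} Fix a large $j$, and put $k=\lfloor C_0^{-1}\log j\rfloor$, with $C_0$ as in Lemma \ref{lem:dich}. Write $\underline b(t)=\inf_yb_y(k,t)$ and $\psi(t)=kt/\underline b(t)$. By \eqref{eq:dbl} and \eqref{eq:size}, for $1\le t\le s$,
\begin{equation}\label{eq:psi}
\underline g(t)\le\underline b(t)\le Ck\underline g(t),\qquad\phi(t)\le C\psi(t),\qquad\psi(t)\le C\psi(s).
\end{equation}
There is $t\in\{k^{2i}\tau_j:0\le i<k\}$ with $\underline b(k^2t)\ge\underline b(t)/2$. Indeed, otherwise
\[
\underline g(\tau_j)\le\underline b(k^{2k}\tau_j)\le2^{-k}\underline b(\tau_j)\le Ck2^{-k}\underline g(\tau_j),
\]
which is false for large $k$.

Fix such a $t$, and let $D$ be the set of vertices satisfying alternative (i) of Lemma \ref{lem:dich}. Then $g_y(t)\ge\underline b(t)/(2C_0)$ for $y\in D$. For each $y\notin D$, choose $s(y)\in[t,k^2t]$ as in alternative (ii).

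\underline{Step III}: \emph{one trial in each window.} Run the walk from time $n_j$ until it is outside $D$ or has made $\lfloor kt\rfloor$ steps, and call this time $\sigma$. By Lemma \ref{lem:mean}, with conditional probability at least $1/2$ it visits at most $C\psi(t)$ sites during $[n_j,\sigma)$. We require this event.

If $X_\sigma\in D$, put $s=t$ and require nothing more. If $X_\sigma\notin D$, put $s=s(X_\sigma)$ and require also that at most $C_0\psi(s)$ sites are visited during $[\sigma,\sigma+\lfloor ks\rfloor]$. By (ii), this has conditional probability at least $e^{-C_0k}\ge1/j$.

The trial therefore succeeds with conditional probability at least $1/(2j)$, given the past at time $n_j$. For large $j$ it ends by time $3k^{2k+1}\tau_j\le n_{j+1}$. Hence infinitely many trials succeed, almost surely.

For a successful trial with $j$ large, put $n=\lfloor ks\rfloor$. By \eqref{eq:past} and \eqref{eq:psi},
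\[
R_n\le\phi(\tau_j)+C\psi(t)+C_0\psi(s)\le C\psi(s).
\]
Since $\tau_j\le n\le\tau_{j+1}$, we have $\log\log n\asymp k$, and so $t_n\asymp s$. By \eqref{eq:dbl}, $\psi(s)\asymp n/\underline\beta(n)$. This proves \eqref{eq:io}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LIL}(III)]
Let $\Lambda$ be the limsup or the liminf of $d_n/a_n$. The assumptions on $a_n$ make $\Lambda$ invariant under the time shift. Left multiplication by a lamp configuration preserves both the graph $H\wr G$ and the transition probabilities. So $h(x)=P_{(\eta,x)}(\Lambda>a)$ does not depend on $\eta$, and it is bounded and harmonic on $G$. Hence $h$ is constant. Since $h(X_n)\to1_{\{\Lambda>a\}}$ almost surely, the constant is $0$ or $1$. As $a$ is arbitrary, $\Lambda$ is non-random and independent of the starting point.

It remains to check the stated normalizations. The bound $p_j(x,x)\le Cj^{-1/2}$ gives $g_x'(t)\le Ct^{-1/2}$ and $|g_x''(t)|\le Ct^{-3/2}$. So, uniformly in $x$, the sequences $\alpha_x(n)$ and $\beta_x(n)$ are at least $1$, are $o(n)$, and have increments tending to $0$. Since $f$ is $1$-Lipschitz and $f\ge f(1)>0$, each of the normalizations satisfies $a_n\to\infty$ and $a_{n+1}/a_n\to1$.
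\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), \eqref{eq:int} gives $\overline\alpha\asymp\underline\alpha$ and $\overline\beta\asymp\underline\beta$. The first relation needs only $\overline g\asymp\underline g$. By \eqref{eq:f}, $\Phi$ takes comparable values at comparable arguments, so Theorem \ref{thm:LIL} gives the claim.

In (2), \eqref{eq:int} and (UE) give $\overline\alpha(n)\le Ct_n^{1-d_s/2}$ and $\overline\beta(n)\le Cnt_n^{-d_s/2}$. Likewise (LE) gives the reverse bounds for $\underline\alpha$ and $\underline\beta$. Finally, (LE) implies recurrence, so Theorem \ref{thm:LIL}(III) applies.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:saw}}

We use the theorem of Tutte \cite{Tu} and Nash-Williams \cite{NW}: every finite $2q$-edge-connected multigraph contains $q$ edge-disjoint spanning trees. The concavity argument below is the one behind pipage and swap rounding \cite{AS,CVZ}.

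Let $F\subset S$ be finite, with $s_0\in F$. Consider the complete graph on $F\cup\{\partial\}$, with weights $K(s,s')$ inside $F$ and $K(s,\partial)=\sum_{s'\notin F}K(s,s')$. Put $\xi_e=2K(e)/\kappa$ for each edge $e$. Let $\mathcal P$ be the convex hull of the indicator vectors of the spanning trees of this graph.

By \eqref{eq:cut}, the multigraph with $\lceil q\xi_e\rceil$ copies of each edge $e$ is $2q$-edge-connected. Averaging $q$ edge-disjoint spanning trees gives a point of $\mathcal P$ whose coordinates are at most $\xi_e+1/q$. Letting $q\to\infty$, we find $w^*\in\mathcal P$ with $w^*\le\xi$ coordinatewise.

Let $\Gamma$ be the set of self-avoiding paths from $s_0$ that either have $k$ steps and stay in $F$, or have at most $k$ steps and end at $\partial$. Put
\[
\Theta(w)=\sum_{\gamma\in\Gamma}\prod_{e\in\gamma}w_e.
\]
Every spanning tree contains a path from $s_0$ to $\partial$, and hence a member of $\Gamma$. So $\Theta\ge1$ at the vertices of $\mathcal P$.

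We claim that the minimum of $\Theta$ on $\mathcal P$ is attained at a vertex. Choose a minimizer $w$ that lies in a face of the least possible dimension. It lies in the relative interior of that face. Suppose that the face contains two distinct trees $T$ and $T'$. By the symmetric exchange property, there are $e\in T\setminus T'$ and $e'\in T'\setminus T$ such that $T-e+e'$ and $T'-e'+e$ are both trees. These two trees have the same midpoint as $T$ and $T'$, so they also lie in the face. Hence the line through $w$ in the direction $1_{e'}-1_e$ meets the face in a segment with $w$ in its interior.

The polynomial $\Theta$ is multilinear with nonnegative coefficients. Its second derivative along this segment is therefore $-2\partial_e\partial_{e'}\Theta\le0$. A concave function with an interior minimum is constant. So an endpoint of the segment is a minimizer lying in a smaller face, a contradiction. This proves the claim.

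It follows that $\Theta(\xi)\ge\Theta(w^*)\ge1$. If $\Sigma$ denotes the sum in the lemma, then, since $2/\kappa\ge1$,
\[
1\le\Theta(\xi)\le\Bigl(\frac2\kappa\Bigr)^k\Bigl(\Sigma+\sum_{i=1}^k\sum_{s\notin F}K^i(s_0,s)\Bigr).
\]
The row sums of $K^i$ are at most $1$, so the double sum tends to $0$ as $F\uparrow S$. Hence $\Sigma\ge(\kappa/2)^k$. \qed

\begin{thebibliography}{99}
\bibitem{AS} A. A. Ageev and M. I. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, \emph{J. Comb. Optim.} 8 (2004), 307--328.
\bibitem{AB} G. Amir and G. Blachar, A law of iterated logarithm on lamplighter diagonal products, arXiv:2205.05553.
\bibitem{BK} R. F. Bass and T. Kumagai, Laws of the iterated logarithm for some symmetric diffusion processes, \emph{Osaka J. Math.} 37 (2000), 625--650.
\bibitem{CVZ} C. Chekuri, J. Vondr\'ak and R. Zenklusen, Dependent randomized rounding via exchange properties of combinatorial structures, \emph{Proc. FOCS} (2010), 575--584.
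\bibitem{CG} T. Coulhon and A. Grigor'yan, On-diagonal lower bounds for heat kernels and Markov chains, \emph{Duke Math. J.} 89 (1997), 133--199.
\bibitem{Er} A. Erschler, Isoperimetry for wreath products of Markov chains and multiplicity of selfintersections of random walks, \emph{Probab. Theory Related Fields} 136 (2006), 560--586.
\bibitem{KKW} P. Kim, T. Kumagai and J. Wang, Laws of the iterated logarithm for symmetric jump processes, arXiv:1504.06210.
\bibitem{KN} T. Kumagai and C. Nakamura, Lamplighter random walks on fractals, arXiv:1505.00861.
\bibitem{LRY} E. H. Lieb, N. Rougerie and J. Yngvason, Local incompressibility estimates for the Laughlin phase, \emph{Comm. Math. Phys.} 365 (2019), 431--470.
\bibitem{Mur} M. Murugan, Diffusions and random walks with prescribed sub-Gaussian heat kernel estimates, arXiv:2410.15611.
\bibitem{NW} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, \emph{J. London Math. Soc.} 36 (1961), 445--450.
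\bibitem{Ok1} K. Okamura, Some results for range of random walk on graph with spectral dimension two, arXiv:1903.07990.
\bibitem{Ok2} K. Okamura, Long time behavior of the volume of the Wiener sausage on Dirichlet spaces, arXiv:1803.09497.
\bibitem{PT} J. Pach and G. Tardos, The range of a random walk on a comb, \emph{Electron. J. Combin.} 20 (2013).
\bibitem{PS} C. Pittet and L. Saloff-Coste, On random walks on wreath products, \emph{Ann. Probab.} 30 (2002), 948--977.
\bibitem{Rev} D. Revelle, Rate of escape of random walks on wreath products and related groups, \emph{Ann. Probab.} 31 (2003), 1917--1934.
\bibitem{Tu} W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, \emph{J. London Math. Soc.} 36 (1961), 221--230.
\bibitem{Woess} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.
\end{thebibliography}

\end{document}
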